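# A Berry–Esseen theorem over convex sets for multivariate exchangeable pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reinert and Röllin proved a multivariate normal approximation theorem for exchangeable pairs under a general linearity condition, for three times differentiable test functions. Under the same condition we prove a bound that is uniform over all convex sets. It needs no boundedness assumption, and the regression and conditional covariance errors enter linearly, with an absolute constant and no logarithm. If the increments are bounded by $b$, the only other term is $b\sqrt{\kappa d}$, where $\kappa$ is the condition number of the regression matrix. We also prove that total variation distance to the Gaussian is at most an absolute constant times the Stein discrepancy, in every dimension. Applications include the rate $\sqrt{p^3/n}$ over convex sets for Wishart matrices with general, possibly discrete, entries.

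## 1. Setting and results

Let $Z$ have the standard Gaussian law $\gamma$ on $\mathbb R^d$, and put
$$d_c(W,Z)=\sup_{K\text{ convex, Borel}}|\mathbb P(W\in K)-\gamma(K)|.$$
We write $|\cdot|$ for the Euclidean or Hilbert–Schmidt norm, $\|U\|=(\mathbb E|U|^2)^{1/2}$, and $\operatorname{Var}U=\|U-\mathbb EU\|^2$. The letter $C$ denotes absolute constants, independent of $d$. A *dyadic* number is one of $1,\frac12,\frac14,\dots$.

Let $(W,W')$ be an exchangeable pair of square-integrable vectors, $\mathcal G\supseteq\sigma(W)$ a $\sigma$-field, and $\Lambda$ an invertible matrix. Put $D=W'-W$ and $G=\Lambda^{-1}D$, and define $R$ and $S$ by
$$\mathbb E[G\mid\mathcal G]=-(W+R),\qquad \tfrac12\mathbb E[GD^{\mathsf T}\mid\mathcal G]=I+S.$$
The first equation is the linearity condition (1.7) of Reinert and Röllin [RR], with remainder $-\Lambda R$. A general nonsingular covariance is handled by standardizing, since $d_c$ is affine invariant.

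For comparison, suppose $W$ is standardized and $\mathcal G=\sigma(W)$. Then $\mathbb ES=\mathbb E[RW^{\mathsf T}]$ has norm at most $\|R\|$. In terms of the quantities $A$ and $C$ of [RR, Theorem 2.1], this gives $\|R\|\le C_{\rm RR}$ and $\|S\|\le \frac12A_{\rm RR}+C_{\rm RR}$.

### 1.1. Previous results

**Smooth and Lipschitz test functions.** Theorem 2.1 of [RR] needs three derivatives. Its corollary for convex sets turns a rate $n^{-1/2}$ into $n^{-1/4}$, with an unspecified dependence on $d$. Chatterjee and Meckes [CM] and Meckes [M] need two derivatives. Fang and Koike [FK22, FK23] obtained Wasserstein bounds. For $\Lambda=\lambda I$, the main term of their $W_2$ bound is
$$d^{1/4}\,\big\|\lambda^{-1}\mathbb E[|D|^2DD^{\mathsf T}\mid\mathcal G]\big\|^{1/2}.$$
Passing from $W_2$ to convex sets loses a power: $d_c\le 5d^{1/6}W_2^{2/3}$ [Zha].

**Indicators.** Shao and Zhang [SZ] treat unbounded pairs when $d=1$. Fang and Koike [FK21] treat rectangles, with logarithmic factors. The best general logarithm-free bound over convex sets that I know is that of Fang and Röllin [FR]. It assumes $|D|\le b$. For $\Lambda=\lambda I$ it contains terms of order $d^{11/4}b$ and $d^{3/8}\|S\|$, and further conditional variances.

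**Independent sums.** Following Bentkus [Be] and [FK24, CYZ], dimension-free bounds were recently proved by Ling [L] and Zhilova [Zhi]. Zhilova shows $d_c\le C(\sum_i\mathbb E|\xi_i|^4)^{1/2}$ for a standardized sum $\sum_i\xi_i$, and that the resulting rate $d/\sqrt n$ is sharp. These proofs rely on independence.

**Stein kernels.** The Stein discrepancy bounds $W_2$ [LNP]. Nourdin, Peccati and Yang [NPY] bound $d_c$ by the corresponding discrepancy on Wiener space, with a factor $d^{41/24}$.

### 1.2. New results

For $s>0$ define
$$L_s=\mathbb E[G1_{|D|>s}\mid\mathcal G],\qquad T_s=\mathbb E[GD^{\mathsf T}1_{|D|>s}\mid\mathcal G],\qquad Q_s=\mathbb E[|G||D|DD^{\mathsf T}1_{|D|\le s}\mid\mathcal G],$$
and
$$J_s=s|L_s|+|T_s|+s^{-2}|Q_s|,\qquad \omega(\varepsilon)^2=\sum_{s\ge\varepsilon\text{ dyadic}}\mathbb E\Big(J_s-\frac{\varepsilon^2}{s^2}\Big)_+^2 .$$

**Theorem 1.** *For every $\varepsilon>0$,*
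$$d_c(W,Z)\le C\big(\|R\|+\|S\|+d^{1/4}\varepsilon+\omega(\varepsilon)\big).\tag{1}$$
*If $\varepsilon^2\ge 2\|\Lambda^{-1}\|_{\rm op}\big|\mathbb E[|D|^2DD^{\mathsf T}]\big|$, then $\omega$ is controlled by variances alone:*
$$\omega(\varepsilon)^2\le3\sum_{s\ge\varepsilon\text{ dyadic}}\big(s^2\operatorname{Var}L_s+\operatorname{Var}T_s+s^{-4}\operatorname{Var}Q_s\big).\tag{2}$$
*If $|D|\le b$ almost surely and $\kappa=\|\Lambda\|_{\rm op}\|\Lambda^{-1}\|_{\rm op}$, then*
$$d_c(W,Z)\le C\big(\|R\|+\|S\|+b\sqrt{\kappa d}\,\big).\tag{3}$$

Thus the convex distance has a main term of the form previously known for Wasserstein distance. Compared with [FR] for $\Lambda=\lambda I$, bound (3) replaces $d^{11/4}$ by $d^{1/2}$, replaces $d^{3/8}$ by $1$, and removes the other terms. Section 6 shows that (3) is attained up to a constant, and that $\omega$ cannot be omitted from (1) for $\varepsilon$ as in (2).

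Call a square-integrable pair $(r,M)$, consisting of a random vector and a random matrix, a *defect* for a square-integrable vector $X$ if
$$\mathbb E[(X+r)\cdot F(X)]=\mathbb E\langle I+M,\nabla F(X)\rangle\qquad\text{for all }F\in C_b^\infty(\mathbb R^d;\mathbb R^d).\tag{4}$$
Here $(\nabla F)_{ij}=\partial_jF_i$. When $r=0$, the matrix $I+\mathbb E[M\mid X]$ is a Stein kernel. We assume neither symmetry nor positivity of it.

**Theorem 2.** *If $X$ has defect $(r,M)$, then*
$$d_{TV}(X,Z)\le C(\|r\|+\|M\|).$$

For example, a vector $X$ of multiple Wiener–Itô integrals with identity covariance has a defect $(0,M)$ with $\|M\|^2\le\mathbb E|X|^4-\mathbb E|Z|^4$ [NR, NPS]. Hence
$$d_{TV}(X,Z)\le C\sqrt{\mathbb E|X|^4-\mathbb E|Z|^4},$$
with $C$ independent of the dimension and of the orders of the integrals. The bound of [NPS] has a logarithmic factor. See [HMP] for improvements with fixed dimension and orders.

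**Corollary 3.**

(a) *Let $(\xi_{ik})_{i\le p,\,k\le n}$, $p\ge2$, be i.i.d. with mean $0$, variance $1$ and $\mathbb E|\xi_{11}|^5\le m$. Let $W=(n^{-1/2}\sum_k\xi_{ik}\xi_{jk})_{i<j}$. Then $d_c(W,Z)\le C_m\sqrt{p^3/n}$, where $C_m$ depends only on $m$.*

(b) *Let $(a_{ij})_{i,j\le n}$ be vectors in $\mathbb R^d$ with zero row and column sums, and let $\pi$ be a uniform permutation. If $W=\sum_ia_{i\pi(i)}$ has covariance $I$, then $d_c(W,Z)\le C\sqrt d\,\max_{i,j}|a_{ij}|$.*

In (a), applying the bound of [Zhi] to the independent columns gives only $p^2/\sqrt n$. The condition $n\gg p^3$ is the total variation threshold for Gaussian entries [BDER]. For general entries, the rate $\sqrt{p^3/n}$ was known for smooth and Lipschitz test functions [FK22]. For independent sums themselves, I claim no improvement on [Zhi].

**Method and credit.** After adding Gaussian noise, $W$ has an exact defect (Section 2). A truncated energy estimate then controls total variation down to noise level $d^{-1/4}$ (Section 3). For a single Lipschitz statistic we continue down to noise level about $\varepsilon$ (Section 4). Convexity removes the remaining noise (Section 5).

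Cancelling the third-order term by exchangeability is due to Fang and Koike [FK21, FK22]; its trapezoidal form also appears in [L]. Truncating at the smoothing scale follows [Bo, FK23]. The use of time reversal goes back to Föllmer [F]. Bounding the mass near a boundary recursively is classical; see [Be, FR].

## 2. Gaussian facts and a smoothed Stein identity

Let $\sigma_t=(1-e^{-2t})^{1/2}$ and $P_th(x)=\mathbb Eh(e^{-t}x+\sigma_tZ)$. The generator of this semigroup is $\mathcal L=\Delta-x\cdot\nabla$. Note that $\sigma_t^2\le2t$ and $e^{-t}/\sigma_t\le(2t)^{-1/2}$. We use the following standard facts.

**(G1)** If $h$ is bounded and $V(x)^2=\operatorname{Var}h(e^{-u}x+\sigma_uZ)$, then $|\nabla P_uh|\le u^{-1/2}V$ and $|\nabla^2P_uh|\le u^{-1}V$. This is Bessel's inequality for Hermite polynomials of degrees one and two.

**(G2)** If $g$ is $1$-Lipschitz and $\xi=g(e^{-t}x+\sigma_tZ)$, then $\operatorname{Var}\xi\le2t$ and $\mathbb Ee^{a(\xi-\mathbb E\xi)}\le e^{a^2t}$ for all real $a$.

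**(G3)** If $Y\sim\gamma$ is independent of $Z$ and $Y'=e^{-u}Y+\sigma_uZ$, then $\mathbb E|f(Y)-f(Y')|^2\le2u\int|\nabla f|^2d\gamma$ for Lipschitz $f$. This follows from the Hermite expansion and $1-e^{-ku}\le ku$.

**(G4)** For a smooth matrix field $N$, put $(\delta N)_i=\sum_j(\partial_j-x_j)N_{ij}$. Then
$$\|\delta N\|_{L^2(\gamma)}\le\|N\|_{L^2(\gamma)}+\|\nabla N\|_{L^2(\gamma)}.$$
To see this, apply $\int(\delta V)^2d\gamma=\int(|V|^2+\sum_{j,k}\partial_jV_k\,\partial_kV_j)\,d\gamma$ to each row, with a cutoff.

**(G5)** The signed distance $f$ to the boundary of a nonempty proper convex set, taken negative inside, is convex and $1$-Lipschitz. It satisfies $\gamma(|f|\le r)\le Cd^{1/4}r$ (Ball [Ba]; see also [Be]).

**(G6)** $d_{TV}(cZ,Z)\le C\sqrt d\,|c-1|$ for $c>0$, by Pinsker's inequality.

Let $(X_t)$ be the Ornstein–Uhlenbeck process started at $W$, driven by noise independent of $(\mathcal G,W')$. Put $\mathcal F_t=\mathcal G\vee\sigma(X_u:u\le t)$.

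Defects propagate in time:

**(P)** If $X_a$ has an $\mathcal F_a$-measurable defect $(r,M)$, then $X_{a+u}$ has defect $(e^{-u}r,e^{-2u}M)$.

Indeed, write $X_{a+u}=e^{-u}X_a+\sigma_uZ$. Apply (4) to $e^{-u}P_uF$, and add the identity $\mathbb E[\sigma_uZ\cdot F(X_{a+u})]=\sigma_u^2\,\mathbb E\operatorname{div}F(X_{a+u})$.

**Lemma 4.** *Let $t=s^2$, and suppose $S$ and $J_s$ are square-integrable. Then $X_t$ has defect $\big(e^{-t}(R+L_s),\,e^{-2t}(S+N_s)\big)$, where $N_s$ is $\mathcal F_t$-measurable and*
$$s|L_s|+\mathbb E[|N_s|^2\mid\mathcal G]^{1/2}\le J_s .$$

*Proof.* Write $X_t=e^{-t}W+\sigma_tZ$ and $G_s=G1_{|D|\le s}$. Then $\mathbb E[G_s\mid\mathcal G]=-(W+R+L_s)$. Put $\varphi(y)=G_s\cdot P_tF(W+yD)$.

Exchangeability gives $\mathbb E\varphi(1)=-\mathbb E\varphi(0)$ and $\mathbb E\varphi'(1)=\mathbb E\varphi'(0)$. Therefore
$$\mathbb E[(W+R+L_s)\cdot F(X_t)]=\tfrac12\mathbb E\varphi'(0)+\tfrac12\mathbb E\int\varphi'\,d\nu,\tag{5}$$
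where $\nu$ is Lebesgue measure on $[0,1]$ minus point masses $\frac12$ at $0$ and at $1$.

Let $a=e^{-t}D/\sigma_t$, so that $|a|\le|D|/s$. Let $e_a(z)=\exp(a\cdot z-|a|^2/2)$. Shifting the Gaussian variable gives
$$\varphi'(y)=e^{-t}\,\mathbb E_Z\big[\langle G_sD^{\mathsf T},\nabla F(X_t)\rangle\, e_{ya}(Z)\big].$$
Define
$$k_a=\int e_{ya}\,d\nu(y),\qquad \Xi=\tfrac12\mathbb E[G_sD^{\mathsf T}k_a(Z)\mid\mathcal G,Z],\qquad N_s=\Xi-\tfrac12T_s .$$
The right side of (5) equals $e^{-t}\mathbb E\langle I+S+N_s,\nabla F(X_t)\rangle$. Multiplying by $e^{-t}$ and adding Gaussian integration by parts, as in (P), gives the defect identity.

It remains to bound $\Xi$. The moments $c_n=\int y^nd\nu$ satisfy $c_0=c_1=0$ and $|c_n|\le\frac12$. Also $\mathbb E[e_a(Z)e_{\tilde a}(Z)]=e^{a\cdot\tilde a}$. Thus, for $|a|,|\tilde a|\le1$,
$$|\mathbb E\,k_a(Z)k_{\tilde a}(Z)|=\Big|\sum_{n\ge2}c_n^2\frac{(a\cdot\tilde a)^n}{n!}\Big|\le\tfrac14(a\cdot\tilde a)^2 .$$
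Let $(\tilde G_s,\tilde D)$ be a conditionally independent copy of $(G_s,D)$ given $\mathcal G$. Expanding the square,
$$\mathbb E[|\Xi|^2\mid\mathcal G]\le\frac1{16s^4}\mathbb E\big[|G_s||D||\tilde G_s||\tilde D|(D\cdot\tilde D)^2\mid\mathcal G\big]=\frac{|Q_s|^2}{16s^4}.\qquad\square$$

## 3. Total variation

We first bound the score of a law on the set where its defect is small.

**Lemma 5.** *Let $X$ have a smooth positive density $\rho$ with respect to $\gamma$, and put $v=\nabla\log\rho$. Suppose $X$ has defect $(r(X),M(X))$ with $r,M$ smooth, and that $\|v\|<\infty$. Then*
$$\|v1_{|M|\le1/4}\|\le2\|r\|+2\|M\|+12\|\nabla M\|,$$
*where all norms are in $L^2(\rho\,d\gamma)$.*

*Proof.* Integrating by parts in (4) gives $\nabla\rho+\delta(\rho M)+\rho r=0$, that is,
$$\delta M=-v-Mv-r .$$
Take a smooth $5$-Lipschitz function $\chi_0$ on matrices, with values in $[0,1]$, equal to $1$ on $\{|M|\le\frac14\}$ and to $0$ on $\{|M|\ge\frac12\}$. Put $\chi=\chi_0\circ M$. Then $\chi|M|\le\chi/2$ and $|M||\nabla\chi|\le\frac52|\nabla M|$.

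For $N=\sqrt\rho\,\chi M$ we compute
$$\delta N=\sqrt\rho\,\big(-\chi v-\tfrac12\chi Mv-\chi r+M\nabla\chi\big).$$
Consequently,
$$|\delta N|\ge\sqrt\rho\,\big(\tfrac34\chi|v|-|r|-\tfrac52|\nabla M|\big),\qquad |\nabla N|\le\sqrt\rho\,\big(\tfrac14\chi|v|+\tfrac72|\nabla M|\big).$$
By (G4),
$$\tfrac34\|\chi v\|\le\|r\|+\|M\|+6\|\nabla M\|+\tfrac14\|\chi v\|.$$
Since $\|\chi v\|$ is finite, the claim follows. $\square$

In the next proposition, $W,R,S$ may be any square-integrable $\mathcal G$-measurable variables. No exchangeable pair is needed.

**Proposition 6.** *Let $0\le t_0<\dots<t_n<t_{n+1}=\infty$. Suppose that for each $k\le n$, $X_{t_k}$ has an $\mathcal F_{t_k}$-measurable defect $\big(e^{-t_k}(R+r_k),\,e^{-2t_k}(S+N_k)\big)$. Then $d_{TV}(X_{t_0},Z)\le C\beta$, where*
$$\beta^2=\|R\|^2+\|S\|^2+\sum_{k=0}^n\big(\|N_k\|^2+\min(1,t_{k+1}-t_k)\|r_k\|^2\big).$$

*Proof.* For $t>0$, let $\rho_t$ be the density of $X_t$ with respect to $\gamma$. It is smooth and positive, and $\partial_t\rho_t=\mathcal L\rho_t$. Put $v_t=\nabla\log\rho_t$. Writing $X_t=e^{-t}W+\sigma_tZ$, we have $v_t(X_t)=X_t-\sigma_t^{-1}\mathbb E[Z\mid X_t]$, which is square-integrable.

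We use the time-reversal theorem [F, HP]. For $0<a<a'$, the process $Y_u=X_{a'-u}$, $0\le u\le a'-a$, satisfies
$$dY_u=(2v_{a'-u}(Y_u)-Y_u)\,du+\sqrt2\,dB_u,$$
where $B$ is a Brownian motion in the filtration of $Y$.

*Step 1: reverse martingales.* Let $U$ be square-integrable and $\mathcal F_c$-measurable. For $t>c$ put $U^t(x)=\mathbb E[U\mid X_t=x]$. The function $\rho_tU^t$ is smooth and solves the same equation as $\rho_t$. Hence
$$\partial_tU^t=\mathcal LU^t+2v_t\cdot\nabla U^t.$$
By the Markov property, $U^t(X_t)=\mathbb E[U\mid X_{t'},\,t'\ge t]$ is a martingale in reversed time. By Itô's formula its differential is $\sqrt2\,\nabla U^t\,dB$. The Itô isometry and Doob's inequality give
$$2\int_c^\infty\|\nabla U^t(X_t)\|^2dt\le\|U\|^2,\qquad \mathbb P\Big(\sup_{t>c}|U^t(X_t)|>\tfrac18\Big)\le64\|U\|^2.\tag{6}$$

*Step 2: truncated energy.* For finite $t\in(t_k,t_{k+1}]$, property (P) and conditioning show that $X_t$ has a defect given by the smooth functions
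$$r^{(t)}=e^{-t}(R^t+r_k^t),\qquad M^{(t)}=e^{-2t}(S^t+N_k^t).$$
Put $\bar v_t=v_t1_{|M^{(t)}|\le1/4}$. By Lemma 5, conditional Jensen and (6),
$$\mathcal I:=\int_{t_0}^\infty\|\bar v_t(X_t)\|^2dt\le C\beta^2 .$$
Let $\Omega_0$ be the event that $|M^{(t)}(X_t)|\le\frac14$ for all $t>t_0$. By (6) and a union bound, $\mathbb P(\Omega_0^c)\le64\beta^2$.

*Step 3: the likelihood ratio.* Let $t_0<a<a'$. Since $\partial_t\log\rho_t=\mathcal L\log\rho_t+|v_t|^2$, Itô's formula gives
$$\log\rho_a(X_a)-\log\rho_{a'}(X_{a'})=\int_0^{a'-a}|v_{a'-u}(Y_u)|^2du+\sqrt2\int_0^{a'-a}v_{a'-u}(Y_u)\cdot dB_u .$$
On $\Omega_0$ we may replace $v$ by $\bar v$ on the right, by locality of the stochastic integral. The resulting expression has $L^1$ norm at most $\mathcal I+\sqrt{2\mathcal I}$.

Now $d_{TV}(X_t,Z)=\mathbb E\,\zeta(\log\rho_t(X_t))$, where $\zeta(y)=(1-e^{-y})_+$ is $1$-Lipschitz with values in $[0,1]$. Therefore
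$$d_{TV}(X_a,Z)\le d_{TV}(X_{a'},Z)+64\beta^2+\mathcal I+\sqrt{2\mathcal I}.$$
As $a'\to\infty$ the first term tends to zero, by conditioning on $W$ and dominated convergence. Let $a\downarrow t_0$ and use lower semicontinuity of total variation under weak convergence. We get $d_{TV}(X_{t_0},Z)\le C(\beta+\beta^2)$, which suffices because $d_{TV}\le1$. $\square$

**Proof of Theorem 2.** Apply Proposition 6 with $(W,R,S)=(X,r,M)$, $\mathcal G=\sigma(X,r,M)$, $n=0$, $t_0=0$, $r_0=0$ and $N_0=0$. $\square$

We return to the exchangeable pair. Fix $\varepsilon>0$ and put
$$\eta=\|R\|+\|S\|+\omega(\varepsilon),$$
which we may assume finite. For dyadic $s\ge\varepsilon$, apply Proposition 6 at the times $s^2,4s^2,\dots,1$, with the defects from Lemma 4. Then $\beta^2\le\|R\|^2+\|S\|^2+C\sum_{s'\ge s}\|J_{s'}\|^2$, where the sum is over dyadic $s'$. Hence
$$d_{TV}(X_{s^2},Z)\le C\big(\eta+\varepsilon^2/s^2\big).\tag{7}$$

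## 4. Lipschitz statistics at small noise

**Proposition 7.** *There is an absolute constant $A_0\ge1$ with the following property. Let $\Gamma\ge1$, and let $\theta$ be dyadic with $\theta\ge A_0\varepsilon$ and $\eta\le\Gamma\theta\le\frac14$. Let $g$ be $1$-Lipschitz with*
$$\gamma(|g|\le r)\le\Gamma r\qquad\text{for all }r\ge\theta .$$
*Then, with $\tau=2\theta^2$,*
$$|\mathbb P(P_\tau g(W)\le0)-\gamma(g\le0)|\le C\Gamma\theta .$$
*The same bound holds with $\mathbb P(P_\tau g(W)<0)$ as the first term.*

*Proof.* Put $w_t=P_t(e^{-|g|/\sqrt t})$, so $0\le w_t\le1$. Let
$$m(t)=\mathbb Ew_t(W)=\mathbb Ee^{-|g(X_t)|/\sqrt t}.$$
Let $\Psi_t$ be the class of measurable $\psi:\mathbb R\to[0,1]$ for which there are $c_\pm\in[0,1]$ with
$$|\psi(y)-c_\pm|\le e^{-|y|/\sqrt t}\qquad\text{whenever }\pm y>0 .$$
These classes increase with $t$. The class $\Psi_t$ contains $1_{y\le0}$ and $e^{-|y|/\sqrt t}$.

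*Step 1: a conditional variance bound.* Fix $x$ and $\psi\in\Psi_t$. Let $\xi=g(e^{-t}x+\sigma_tZ)$ and $\mu=\mathbb E\xi=P_tg(x)$. By Jensen's inequality and (G2),
$$w_t(x)\ge e^{-\sqrt2}e^{-|\mu|/\sqrt t}.$$
For all real $y$ we have $|\psi(y)-c_\pm|\le e^{\mp y/\sqrt t}$. Choose a sign with $\pm\mu\ge0$. Then (G2) gives
$$\|\psi(\xi)-c_\pm\|\le e^2e^{-|\mu|/\sqrt t}\le Cw_t(x).\tag{8}$$
In particular, $V_t:=\operatorname{Var}\big(\psi(g(X_t))\mid\mathcal G\big)^{1/2}\le Cw_t(W)$. Hence $\mathbb EV_t\le Cm(t)$ and $\|V_t\|\le C\sqrt{m(t)}$.

*Step 2: a differential inequality.* Let $s_*$ be the dyadic number in $(1/(2\Gamma),1/\Gamma]$, and put $t_*=s_*^2$. Then $\tau\le t_*\le1$.

Given $t\in[\tau,t_*]$, choose the dyadic $s$ with $2s^2\le t<8s^2$. Then $s\ge\theta\ge\varepsilon$. For $\psi\in\Psi_t$ put $h=\psi\circ g$ and $f=P_{t-s^2}h$. With $h$ held fixed,
$$\frac d{dt}\mathbb Eh(X_t)=\mathbb E\mathcal Lf(X_{s^2}).$$
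By Lemma 4 with $F=\nabla f$, the absolute value of this derivative is at most
$$\mathbb E\big[|R+L_s|\,|\nabla f(X_{s^2})|+|S+N_s|\,|\nabla^2f(X_{s^2})|\big].$$
By (G1) and the law of total variance, the conditional $L^2$ norms of $\nabla f(X_{s^2})$ and $\nabla^2f(X_{s^2})$ given $\mathcal G$ are at most $V_t/s$ and $V_t/s^2$. Conditional Cauchy–Schwarz therefore bounds the last display by
$$s^{-2}\,\mathbb E[(s|R|+|S|+J_s)V_t]\le\varepsilon^2s^{-4}\,\mathbb EV_t+\eta s^{-2}\|V_t\|.$$
With Step 1, this gives
$$\Big|\frac d{dt}\mathbb Eh(X_t)\Big|\le C\Big(\frac{\varepsilon^2m(t)}{t^2}+\frac{\eta\sqrt{m(t)}}t\Big).\tag{9}$$

*Step 3: closing the estimate.* By (7),
$$d_{TV}(X_{t_*},Z)\le C(\eta+\varepsilon^2\Gamma^2)\le C\Gamma\theta.$$
Let $\bar m=\sup_{\tau\le t\le t_*}m(t)/(\Gamma\sqrt t)$, which is finite. For $t\in[\tau,t_*]$ and $\psi\in\Psi_t$, integrate (9) from $t$ to $t_*$:
$$\begin{aligned}|\mathbb E\psi(g(X_t))-\mathbb E\psi(g(Z))|&\le C\Big(\Gamma\theta+\frac{\bar m\,\Gamma\varepsilon^2}{\sqrt t}+\eta\sqrt{\bar m\,\Gamma s_*}\Big)\\&\le C\Gamma\theta\big(1+\bar mA_0^{-2}+\sqrt{\bar m}\big).\end{aligned}\tag{10}$$
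Take $\psi(y)=e^{-|y|/\sqrt t}$. Its Gaussian expectation is
$$\int_0^\infty e^{-u}\gamma(|g|\le u\sqrt t)\,du\le\Gamma(\sqrt t+\theta)\le2\Gamma\sqrt t .$$
So (10) yields $\bar m\le2+C(1+\bar mA_0^{-2}+\sqrt{\bar m})$, with $C$ independent of $A_0$. For a large enough absolute constant $A_0$, this forces $\bar m\le C$.

Finally take $t=\tau$ and $\psi=1_{y\le0}$. By (10),
$$|\mathbb P(g(X_\tau)\le0)-\gamma(g\le0)|\le C\Gamma\theta .$$
By (8), $\mathbb P(g(X_\tau)\le0\mid W)$ differs by at most $Cw_\tau(W)$ from each of $1_{P_\tau g(W)\le0}$ and $1_{P_\tau g(W)<0}$. Since $m(\tau)\le C\Gamma\theta$, the proposition follows. $\square$

## 5. Removing the noise

Noise of level $\theta$ has length about $\theta\sqrt d$. Enlarging $K$ by that amount would lose a power of $d$. The next lemma avoids this loss by extrapolating from two noise levels.

**Lemma 8.** *There is an absolute constant $C_1\ge1$ with the following property. Let $K$ be a nonempty proper convex set, $0<\theta\le\frac18$, and $\tau=2\theta^2$. Then there are $1$-Lipschitz functions $g_\pm$ such that*

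1. $\{P_\tau g_-<0\}\subseteq K\subseteq\{P_\tau g_+\le0\}$;
2. $\gamma(|g_\pm|\le r)\le C_1d^{1/4}r$ *for all* $r\ge\theta$;
3. $|\gamma(g_\pm\le0)-\gamma(K)|\le C_1d^{1/4}\theta$.

*Proof.* By (G6), dilating $K$ by a factor $1+O(\theta^2)$ changes its Gaussian measure by at most
$$C\min(1,\sqrt d\,\theta^2)\le Cd^{1/4}\theta.\tag{11}$$

Let $g_-$ be the signed distance function of $e^{-\tau}K$. By Jensen's inequality, $P_\tau g_-(x)\ge g_-(e^{-\tau}x)$. This proves the first inclusion. Properties 2 and 3 for $g_-$ follow from (G5) and (11).

For $g_+$, note that $\sigma_\tau\le\frac14$, and define $u>0$ by $\sigma_{\tau+u}=2\sigma_\tau$. Put $c=2e^{-\tau}-e^{-\tau-u}>0$. Then $u\le C\theta^2$ and $|c-1|\le C\theta^2$. Let $f$ be the signed distance function of $cK$, and set
$$g_+=\tfrac13(2f-P_uf).$$
This function is $1$-Lipschitz. We have
$$e^{-\tau}x+\sigma_\tau Z=\tfrac12\,cx+\tfrac12\big(e^{-\tau-u}x+\sigma_{\tau+u}Z\big).$$
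If $x\in K$ then $f(cx)\le0$, so convexity gives $2P_\tau f(x)\le P_{\tau+u}f(x)$. This is the second inclusion.

Let $\mathcal B=\{|f-P_uf|\ge|f|/2\}$. Outside $\mathcal B$, the function $g_+$ has the sign of $f$, and $|g_+|\ge|f|/6$. By (G5) and (11), properties 2 and 3 follow once we show
$$\gamma(\mathcal B)\le Cd^{1/4}\sqrt u.\tag{12}$$

Fix $a\ge8\sqrt u$ and put $\mathcal B_a=\mathcal B\cap\{a<|f|\le2a\}$. Let $f_a$ be $f$ clipped to $[-3a,3a]$, and take $(Y,Y')$ as in (G3). By (G2) and Chebyshev's inequality, conditionally on $Y$,
$$|f(Y')-P_uf(Y)|\le a/4$$
with probability at least $\frac12$. If this happens and $Y\in\mathcal B_a$, then $|f(Y)-f(Y')|\ge a/4$. Since $|f(Y)|\le2a$, also $|f_a(Y)-f_a(Y')|\ge a/4$. By (G3) and (G5),
$$\frac{a^2}{32}\gamma(\mathcal B_a)\le2u\,\gamma(|f|\le3a)\le Cud^{1/4}a .$$
Thus $\gamma(\mathcal B_a)\le Cud^{1/4}/a$. Sum over $a=2^k\cdot8\sqrt u$, $k\ge0$, and add $\gamma(|f|\le8\sqrt u)$. This proves (12). $\square$

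**Proof of Theorem 1.** Put $\Gamma=C_1d^{1/4}$ and $\theta_0=\max(A_0\varepsilon,\eta/\Gamma)$. If $\Gamma\theta_0>\frac1{16}$, then (1) is trivial. Otherwise choose a dyadic $\theta\in[\theta_0,2\theta_0)$. Apply Proposition 7 to the functions $g_\pm$ of Lemma 8. This gives
$$|\mathbb P(W\in K)-\gamma(K)|\le C\Gamma\theta\le C(\eta+d^{1/4}\varepsilon)$$
for every nonempty proper convex Borel set $K$, which proves (1).

For (2) and (3) we use that the Hilbert–Schmidt norm is monotone on positive semidefinite matrices. Put $q=\|\Lambda^{-1}\|_{\rm op}|\mathbb E[|D|^2DD^{\mathsf T}]|$. Then $|\mathbb ET_s|\le q/s^2$ and $|\mathbb EQ_s|\le q$. Also $\mathbb EL_s=0$ by exchangeability. If $\varepsilon^2\ge2q$, it follows that
$$(J_s-\varepsilon^2/s^2)_+\le s|L_s-\mathbb EL_s|+|T_s-\mathbb ET_s|+s^{-2}|Q_s-\mathbb EQ_s|,$$
which gives (2).

For (3), take $\varepsilon^2=2\kappa b^2\sqrt d$, so that $\varepsilon\ge b$. For $s\ge\varepsilon$ we have $L_s=0$ and $T_s=0$. Since $\mathbb E[DD^{\mathsf T}\mid\mathcal G]=2\Lambda(I+S)$,
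$$|Q_s|\le2\kappa b^2(\sqrt d+|S|)\le\varepsilon^2(1+|S|).$$
Hence $\omega(\varepsilon)\le2\|S\|$, and (3) follows from (1). $\square$

## 6. Applications and sharpness

### 6.1. A convenient form of the theorem

Suppose $\Lambda=\lambda I$ with $\lambda>0$, $R=0$, and $\operatorname{Cov}W=I$. Then $\mathbb ES=0$. Suppose also that, for some $H\ge1$,
$$\operatorname{Var}\mathbb E[\Phi(D)\mid\mathcal G]\le H\lambda\,\mathbb E|\Phi(D)|^2\tag{13}$$
whenever $\Phi(x)=\phi(|x|)x$ or $\Phi(x)=\phi(|x|)xx^{\mathsf T}$, with $\phi$ a scalar function.

Then $\|S\|^2\le H\lambda^{-1}\mathbb E|D|^4$. Since $\mathbb E|D|^2=2\lambda d$, bound (3) gives
$$d_c(W,Z)\le Cb\sqrt{Hd}\qquad\text{if }|D|\le b.\tag{14}$$
For unbounded $D$, take $\varepsilon^2=2\lambda^{-1}|\mathbb E[|D|^2DD^{\mathsf T}]|$. By (2) and (13),
$$\omega(\varepsilon)^2\le\frac{3H}\lambda\,\mathbb E\sum_{s\ge\varepsilon\text{ dyadic}}\Big((s^2|D|^2+|D|^4)1_{s<|D|}+s^{-4}|D|^81_{s\ge|D|}\Big).$$
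Summing over $s$ and using (1),
$$d_c(W,Z)\le Cd^{1/4}\varepsilon+C\Big(\frac H\lambda\,\mathbb E\Big[|D|^4\Big(1+\log_+\frac{|D|}\varepsilon\Big)\Big]\Big)^{1/2}.\tag{15}$$

### 6.2. Proof of Corollary 3

(a) Let $\mathcal G$ be generated by all entries, and resample one uniformly chosen entry. Let $e_{ij}=e_{ji}$ be the coordinate vectors of $\mathbb R^d$, where $d=\binom p2$. Resampling entry $(i,k)$ produces the increment
$$D_{ik}=n^{-1/2}(\xi'_{ik}-\xi_{ik})\sum_{j\ne i}\xi_{jk}e_{ij}.$$
Thus $\lambda=2/(np)$, $R=0$ and $\operatorname{Cov}W=I$.

The sums $\sum_i\mathbb E[\Phi(D_{ik})\mid\mathcal G]$ are independent for different $k$. For fixed $k$, any given coordinate or matrix entry of $\Phi(D_{ik})$ is nonzero for at most two values of $i$. Therefore
$$\operatorname{Var}\mathbb E[\Phi(D)\mid\mathcal G]\le\frac2{(np)^2}\sum_{i,k}\mathbb E|\Phi(D_{ik})|^2=\lambda\,\mathbb E|\Phi(D)|^2 .$$
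So (13) holds with $H=1$. Independence and centring give
$$\lambda^{-1}\mathbb E[|D|^2DD^{\mathsf T}]=n^{-1}\,\mathbb E(\xi_{11}'-\xi_{11})^4\,(p-2+\mathbb E\xi_{11}^4)\,I .$$
Hence $p/n\le\varepsilon^2\le C_mp^2/n$. By Minkowski's inequality, $\mathbb E|D|^r\le C_m(p/n)^{r/2}$ for $r=4,5$. Using $\log_+x\le x$, both terms in (15) are at most $C_m\sqrt{p^3/n}$.

(b) Let $\mathcal G=\sigma(\pi)$, and obtain $\pi'$ by swapping the values of $\pi$ at a uniformly chosen pair of distinct positions. The zero row and column sums give $\lambda=2/(n-1)$ and $R=0$. Also $|D|\le4\max|a_{ij}|$.

Write
$$U(\pi)=\mathbb E[\Phi(D)\mid\pi]=\frac1{n(n-1)}\sum_{i\ne j}\Phi_{ij}(\pi),$$
where $\Phi_{ij}$ depends only on $\pi(i)$ and $\pi(j)$. A swap affects at most $4(n-1)$ summands, and it affects a given summand with probability at most $4/n$. Given the swapped positions, both $\pi$ and $\pi'$ are uniform. By Cauchy–Schwarz,
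$$\mathbb E|U(\pi')-U(\pi)|^2\le64n^{-2}\,\mathbb E|\Phi(D)|^2 .$$
The random transposition walk has spectral gap $2/(n-1)$ [DS], so
$$\operatorname{Var}U\le\tfrac{n-1}4\,\mathbb E|U(\pi')-U(\pi)|^2.$$
Thus (13) holds with $H=8$, and (14) completes the proof. $\square$

### 6.3. Sharpness

**The rate is attained.** For a sum of independent vectors, resampling one summand gives (13) with $H=1$. For the normalized sum of $n$ i.i.d. centred isotropic vectors of length $\sqrt d$, we have $b=2\sqrt{d/n}$. The right sides of (3) and (14) are then at most $Cd/\sqrt n$.

Zhilova [Zhi, Theorem 1.4(i)] constructs such vectors with $d_c\ge c\min(1,d/\sqrt n)$ for all $d$ and $n$, where $c>0$ is absolute. So (3) is attained up to a constant, and the factor $\sqrt d$ in (14) is optimal. I do not claim that this factor is necessary for pairs whose $\|S\|$ is much smaller than $b\sqrt d$.

**Unconditional moments of $D$ do not suffice.** Let $d=1$ and let $a>0$ be small. Put $x_0=0$ and $x_{\pm k}=\pm(a+(k-1)a^2)$ for $k\ge1$. Let $h_k=x_{k+1}-x_k$, and let $f_k$ be the standard normal density at $(x_k+x_{k+1})/2$. Put $z=\sum_kf_kh_k$, which tends to $1$ as $a\to0$, and $\Lambda=\lambda=a^4/2$. Define an exchangeable pair by
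$$\mathbb P(W=x_k)=\frac{f_{k-1}h_{k-1}+f_kh_k}{2z},$$
$$\mathbb P(W=x_k,W'=x_{k+1})=\mathbb P(W=x_{k+1},W'=x_k)=\frac{\lambda f_k}{zh_k},$$
with $W'=W$ otherwise. Then $S=0$, and on $\{W=x_k\}$,
$$x_k+R=\frac{2(f_{k-1}-f_k)}{f_{k-1}h_{k-1}+f_kh_k}.$$
The right side is $0$ for $k=0$, is $O(a)$ for $|k|=1$, and equals $2a^{-2}\tanh(a^2x_k/2)$ for $|k|\ge2$. Hence $\|R\|=O(a^{3/2})$. Also $\mathbb E|G||D|^r=2z^{-1}\sum_kf_kh_k^r$. Therefore
$$\|R\|+\|S\|+\mathbb E|G||D|^2+(\mathbb E|G||D|^3)^{1/2}=O(a^{3/2}).$$
On the other hand, $d_c(W,Z)\ge\mathbb P(W=0)\asymp a$. So the usual third- and fourth-moment bounds for smooth test functions fail for indicators, and an additional term such as $\omega$ is necessary.

## References

[Ba] K. Ball, The reverse isoperimetric problem for Gaussian measure, *Discrete Comput. Geom.* 10 (1993).

[Be] V. Bentkus, On the dependence of the Berry–Esseen bound on dimension, *J. Statist. Plann. Inference* 113 (2003).

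[Bo] T. Bonis, Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem, *Probab. Theory Related Fields* 178 (2020).

[BDER] S. Bubeck, J. Ding, R. Eldan, M. Rácz, Testing for high-dimensional geometry in random graphs, *Random Structures Algorithms* 49 (2016).

[CM] S. Chatterjee, E. Meckes, Multivariate normal approximation using exchangeable pairs, arXiv:math/0701464.

[CYZ] Z.-J. Cai, J.-C. Yang, Z.-S. Zhang, Improved Berry–Esseen bounds for multivariate nonlinear statistics in convex distance, arXiv:2610.10022.

[DS] P. Diaconis, M. Shahshahani, Generating a random permutation with random transpositions, *Z. Wahrsch. Verw. Gebiete* 57 (1981).

[F] H. Föllmer, An entropy approach to the time reversal of diffusion processes, *Lecture Notes in Control and Inform. Sci.* 69 (1985).

[FK21] X. Fang, Y. Koike, High-dimensional central limit theorems by Stein's method, arXiv:2001.10917.

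[FK22] X. Fang, Y. Koike, New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems, arXiv:2004.02101.

[FK23] X. Fang, Y. Koike, From $p$-Wasserstein bounds to moderate deviations, arXiv:2205.13307.

[FK24] X. Fang, Y. Koike, Large-dimensional central limit theorem with fourth-moment error bounds on convex sets and balls, arXiv:2009.00339.

[FR] X. Fang, A. Röllin, Rates of convergence for multivariate normal approximation with applications to dense graphs and doubly indexed permutation statistics, *Bernoulli* 21 (2015).

[HMP] R. Herry, D. Malicet, G. Poly, Superconvergence phenomenon in Wiener chaoses, *Ann. Probab.* 52 (2024).

[HP] U. Haussmann, É. Pardoux, Time reversal of diffusions, *Ann. Probab.* 14 (1986).

[L] Z. Ling, The multivariate Berry–Esseen theorem with an absolute constant, arXiv:2611.02195.

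[LNP] M. Ledoux, I. Nourdin, G. Peccati, Stein's method, logarithmic Sobolev and transport inequalities, *Geom. Funct. Anal.* 25 (2015).

[M] E. Meckes, On Stein's method for multivariate normal approximation, arXiv:0902.0333.

[NPS] I. Nourdin, G. Peccati, Y. Swan, Entropy and the fourth moment phenomenon, *J. Funct. Anal.* 266 (2014).

[NPY] I. Nourdin, G. Peccati, X. Yang, Multivariate normal approximation on the Wiener space: new bounds in the convex distance, arXiv:2001.02188.

[NR] I. Nourdin, J. Rosiński, Asymptotic independence of multiple Wiener–Itô integrals and the resulting limit laws, *Ann. Probab.* 42 (2014).

[RR] G. Reinert, A. Röllin, Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition, *Ann. Probab.* 37 (2009).

[SZ] Q.-M. Shao, Z.-S. Zhang, Berry–Esseen bounds of normal and non-normal approximation for unbounded exchangeable pairs, arXiv:1710.01554.

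[Zha] A. Zhai, A high-dimensional CLT in $W_2$ distance with near optimal convergence rate, *Probab. Theory Related Fields* 170 (2018).

[Zhi] M. Zhilova, Sharp and explicit Berry–Esseen inequalities over convex sets, arXiv:2611.13106.
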